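\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the absence of a light ring in the\\ relativistic two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The third post-Newtonian (3PN) binding energy led Blanchet to conjecture that two bodies of comparable masses, unlike a test particle around a Schwarzschild black hole, have no light-ring singularity. We prove this without any expansion, for every nonzero mass ratio, in any conservative dynamics that obeys the first law of binary mechanics with positive redshifts (or surface gravities). A divergence of the energy at finite frequency would send a redshift to minus infinity. As long as the frequency increases, the total energy stays below twice the rest mass, and the frequency is bounded in terms of the least angular momentum of the sequence. Both bounds are optimal. On the unstable branch, infinite energy can be reached only at zero frequency. The light-ring pole of the Pad\'e approximants is therefore unphysical. However, the absence of a light ring does not imply good convergence of the post-Newtonian series. Under a further hypothesis on the self-force expansion, we also sum the leading light-ring singularities to all orders in the mass ratio.
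\end{abstract}

\section{Introduction}

The conservative dynamics of two black holes on circular orbits is encoded in the energy $E$ as a function of the orbital frequency $\omega$. Its minimum defines the innermost circular orbit (ICO). Blanchet \cite{Bacc,Bico} located the ICO at the 3PN order and found good agreement with the numerical sequences of Gourgoulhon, Grandcl\'ement and Bonazzola \cite{GGB1,GGB2}. He also noticed that for equal masses the 3PN coefficient is ten times smaller than for a test mass. From this he drew three tentative conclusions \cite{Bacc}: the two-body energy has no singularity like the Schwarzschild light ring; resummations built on such a singularity, such as that of Ref.~\cite{DIS}, are questionable; and the post-Newtonian series should have a radius of convergence of order one.

The energy has since been computed at the 4PN \cite{DJS4}, 5PN \cite{PR} and 6PN \cite{AF,Loc6} orders, and the stability of circular orbits has been studied at the 4PN order \cite{BLL}. But no finite number of coefficients can decide whether a function has a singularity. Nor does the expansion in the mass ratio settle the matter. Its first correction is more singular at the light ring than the test-mass energy \cite{LBB,ABDS}, and the expansion breaks down there \cite{ABDS,GP,BD16}.

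At finite mass ratio, the results known to us concern particular models. In the effective-one-body (EOB) approach \cite{BD99}, the frequency of the unstable orbits reaches a maximum and then falls to zero \cite{NA}, while $E^2$ grows linearly with the angular momentum \cite{D18}. In a Fokker theory without bulk non-linearities, Kuntz \cite{Kuntz} found a critical orbit beyond which the redshifts become complex.

We ask here what holds independently of any model. Can the energy diverge at a finite frequency? How far can the function $E(\omega)$ extend? How is the Schwarzschild light ring recovered when one mass tends to zero?

Let us first say what is assumed. Exactly circular orbits exist only when radiation is removed, and from the 5PN order on this requires a prescription \cite{PR,AF}. We do not construct an exact conservative dynamics. We take as input the first law of binary mechanics \cite{FUS,LBW} and the positivity of the redshifts, and our results hold for every prescription with these two properties. In the model of Refs.~\cite{GGB1,GGB2} neither is an extra assumption (Section 5). We do not revise the numerical position of the ICO.

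Our main result, proved in Section 3, is that these two properties exclude a light ring for all $m_1,m_2>0$ and give optimal bounds on the energy and the frequency. The identities we start from are known \cite{FUS,LBW}, and the argument is short, but to our knowledge these consequences have not been drawn before. They establish Blanchet's first conclusion, and his second one as far as the Pad\'e pole is concerned. We show in Section 4 that the third does not follow.

\section{The energy and the redshifts of two black holes}

We set $G=c=1$ and write
\begin{equation}
M=m_1+m_2,\qquad \mu=\frac{m_1m_2}{M},\qquad \nu=\frac{\mu}{M},\qquad x=(M\omega)^{2/3}.
\end{equation}
The energy $E$ includes the rest mass, and $J$ is the angular momentum. For non-spinning bodies on circular orbits the first law and its first integral read \cite{LBW}
\begin{align}
\delta E-\omega\,\delta J&=z_1\,\delta m_1+z_2\,\delta m_2,\label{law}\\
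E-2\omega J&=m_1z_1+m_2z_2,\label{smarr}
\end{align}
where $z_a=d\tau_a/dt$ is the redshift of body $a$ in the regularized metric. It is positive for a timelike worldline.

Let us recall why these relations are not tied to a post-Newtonian order. For a Hamiltonian $H$, a circular orbit is a critical point of $H-\omega J$. Hence only the explicit dependence on the masses survives in $\delta E-\omega\,\delta J$. If $H$ comes from an action in which the masses enter through $-\sum m_a\int d\tau_a$, then $\partial H/\partial m_a=z_a$ \cite{BBL}, which gives Eq.~(\ref{law}). General relativity has no intrinsic length, so the rescaling $\delta m_a=m_a$, $\delta E=E$, $\delta J=2J$ is an allowed variation, and it gives Eq.~(\ref{smarr}). The law persists in the presence of the non-local tail interaction \cite{BLT}.

For corotating black holes, $z_a\,\delta m_a$ is replaced by $\kappa_a\,\delta A_a/8\pi$ and $m_az_a$ by $\kappa_aA_a/4\pi$, where $A_a$ is the horizon area and $\kappa_a>0$ the surface gravity \cite{FUS,LBW}. The areas are then held fixed, and $m_a$ denotes the irreducible mass.

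We treat both cases at once, and we do not assume that $\omega$ is a good parameter. A \emph{sequence} is a $C^1$ curve $s\mapsto(E,J,\omega)$, $0<s<s_*$, with $E,J,\omega>0$, along which
\begin{equation}\label{seq}
dE=\omega\,dJ .
\end{equation}
It starts at infinite separation: near $s=0$ the frequency is increasing, and $\omega\to0$, $\omega J\to0$, $E\to M$ as $s\to0$. We define
\begin{equation}
Z=E-2\omega J,\qquad F=E-\omega J .
\end{equation}
Thus $Z$ is $\sum m_az_a$ or $\sum\kappa_aA_a/4\pi$. We call the sequence \emph{regular} if $Z>0$. From the definitions and Eq.~(\ref{seq}),
\begin{equation}\label{ids}
E=2F-Z,\qquad F=\omega J+Z,\qquad dF=-J\,d\omega,
\end{equation}
and $F\to M$ as $s\to0$.

For a test particle of mass $m_1$, with $y=(m_2\omega)^{2/3}$, one has
\begin{equation}\label{sch}
E=m_2+m_1\frac{1-2y}{\sqrt{1-3y}},\qquad J=\frac{m_1m_2}{\sqrt{y(1-3y)}} .
\end{equation}
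The light-ring singularity discussed in Ref.~\cite{Bacc} is the divergence of this energy at $y=\frac13$. Accordingly, we say that a sequence \emph{has a light ring} if
\begin{equation}\label{LR}
E\to+\infty\quad\hbox{and}\quad\omega\to\omega_*\in(0,\infty)\qquad\hbox{as } s\to s_* .
\end{equation}
This is a property of the orbits of the two bodies. It is unrelated to the orbits of test photons around the binary.

\section{Absence of a light ring}

We begin with a statement that needs no assumption on the sign of $Z$.

\medskip\noindent
(I) \emph{Suppose that a sequence has a light ring, and that near its end either $\omega$ has bounded variation or $J$ is monotonic. Then $Z/E\to-1$ along points tending to $s_*$. In particular, a sequence of this type on which $Z$ is bounded below has no light ring.}
\medskip

The proviso is automatically satisfied when $E$ is a function of the frequency, since $\omega$ is then monotonic.

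Suppose first that $\omega$ has bounded variation. By Eqs.~(\ref{ids}),
\begin{equation}
d\Big(\frac F\omega\Big)=E\,d\Big(\frac1\omega\Big).
\end{equation}
Let $\bar E(s)$ be the supremum of $E$ on $(0,s]$, and let $v(s_1)$ be the total variation of $1/\omega$ on $[s_1,s_*)$. For $s>s_1$ we get
\begin{equation}
\left|\frac{F(s)}{\omega(s)}-\frac{F(s_1)}{\omega(s_1)}\right|\le v(s_1)\,\bar E(s).
\end{equation}
Divide by $\bar E(s)$, let $s\to s_*$, and then let $s_1\to s_*$. Since $\omega_*$ is finite and nonzero, $v(s_1)\to0$, and we find $F/\bar E\to0$. As $E\to\infty$, there are points tending to $s_*$ at which $E=\bar E$. Along them $Z/E=2F/E-1\to-1$. If $E$ is eventually increasing, this is the full limit.

Suppose instead that $J$ is monotonic. Then Eqs.~(\ref{seq}) and (\ref{LR}) force $J$ to increase to infinity. Integrating Eq.~(\ref{seq}) gives $E/J\to\omega_*$, so $Z/E=1-2\omega J/E\to-1$. This proves (I).

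A light ring thus requires a redshift or a surface gravity to be unbounded below. One can see this at work in Eqs.~(\ref{sch}), which give
\begin{equation}\label{Zsch}
Z=m_2+m_1\frac{1-4y}{\sqrt{1-3y}} .
\end{equation}
The negative term is the first-order change in the redshift of the \emph{large} body. It is harmless if $m_1$ is infinitesimal. For any $m_1>0$, however small, it overwhelms $m_2$ before $y$ reaches $\frac13$.

For regular sequences we can be quantitative. Let $V=\int\max(0,-d\ln\omega)$ be the total decrease of $\ln\omega$ since the start of the sequence.

\medskip\noindent
(II) \emph{On a regular sequence, $E<2M\,e^{V}$. In particular, as long as the frequency has not decreased,}
\begin{equation}\label{main}
E<2M\qquad\hbox{and}\qquad \omega<\frac{M}{2J_{\min}},
\end{equation}
\emph{where $J_{\min}$ is the least angular momentum met so far. Moreover, if $\omega$ is non-decreasing and $J\ge J_P$ beyond some point $P$, then beyond $P$}
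\begin{equation}\label{tri}
E<2\,(E_P-\omega J_P)\qquad\hbox{and}\qquad\omega<\frac{E_P}{2J_P}.
\end{equation}

Indeed, $Z>0$ means that $0<\omega J<F$ and $E<2F$. Therefore
\begin{equation}
d\ln F=-\frac{\omega J}{F}\,d\ln\omega\ \le\ \max(0,-d\ln\omega).
\end{equation}
This gives $F\le Me^V$, and the bound on $E$ follows. If $\omega$ has not decreased, integrating $dF=-J\,d\omega$ from the start yields
\begin{equation}
\omega J_{\min}<F\le M-\omega J_{\min},
\end{equation}
which is the second inequality (\ref{main}). Integrating from $P$ instead yields
\begin{equation}
\omega J_P<F\le F_P-(\omega-\omega_P)J_P=E_P-\omega J_P .
\end{equation}
Together with $E<2F$, this is Eq.~(\ref{tri}).

These bounds cannot be improved under our hypotheses. For the frequency bound (\ref{tri}), take $P$ at a minimum of $J$ and continue the sequence with $E$ and $J$ constant. It remains regular up to $\omega=E_P/2J_P$.

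For the energy bound, choose any positive decreasing smooth function $Z(\omega)$ with $Z(0)=M$, and set
\begin{equation}
F=\frac1\omega\int_0^\omega Z\,d\omega',\qquad J=\frac{F-Z}{\omega},\qquad E=2F-Z .
\end{equation}
Then $J>0$ and $dF/d\omega=-J$, so this is a regular sequence. Fix a small $\eta>0$. Let $Z$ agree with the physical function $M-\frac52\mu x+\cdots$ up to a frequency $\omega_1$ so low that $Z(\omega_1)>(1-\eta)M$. Then let it fall to $\eta M$ at $(1+\eta)\omega_1$. At that frequency
\begin{equation}
E\ge 2M\,\frac{1-\eta}{1+\eta}-\eta M ,
\end{equation}
which is arbitrarily close to $2M$. This construction changes none of the post-Newtonian coefficients.

Equation (\ref{main}) shows that a circular orbit with $E\ge2M$, if it exists, lies beyond a turning point of the frequency. The next statement describes that part of the sequence.

\medskip\noindent
(III) \emph{On a regular sequence, $J/E^2$ increases and decreases together with $J$. If $J$ is non-decreasing beyond a point $P$, then, whatever the behaviour of $\omega$,}
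\begin{equation}\label{regge}
\frac{J}{E^2}\ge\frac{J_P}{E_P^2}\qquad\hbox{and}\qquad \omega<\frac{E_P^2}{2J_P}\,\frac1E
\end{equation}
\emph{beyond $P$. If in addition $E\to\infty$, the frequency attains a maximum and then tends to zero.}
\medskip

To see this, use Eq.~(\ref{seq}) to write
\begin{equation}
d\ln\frac{J}{E^2}=\Big(1-\frac{2\omega J}{E}\Big)\,d\ln J=\frac ZE\,d\ln J .
\end{equation}
This gives the first assertion and the first inequality. The second inequality follows from $E\omega<E^2/2J$. Finally, if $E\to\infty$, the positive continuous function $\omega$ tends to zero at both ends of the sequence, so it has a maximum.

The natural choice for $P$ is the ICO, and the part beyond it is then the unstable branch. At a non-degenerate maximum $x_{\max}$ of $x$ where $dJ/ds\neq0$, the energy is finite and has a square-root branch point, $E-E(x_{\max})\propto\pm\sqrt{x_{\max}-x}$. When the unstable orbits with $E>M$ separate scattering from plunge, as they do in Schwarzschild, (III) also shows that the conservative capture threshold $J/E^2$ increases with the energy.

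\section{Range of the post-Newtonian expansion}

Consider first the Pad\'e method \cite{DIS}. It is applied to the function $e(x)$ defined by
\begin{equation}
E^2=m_1^2+m_2^2+2m_1m_2\sqrt{1+e(x)} ,
\end{equation}
whose expansion is $e=-x\,[1-(1+\frac\nu3)x-(3-\frac{35}{12}\nu)x^2+\cdots]$. At the 2PN order the approximant is
\begin{equation}\label{pade}
e_{\rm P}(x)=-x+\Big(1+\frac\nu3\Big)\frac{x^2}{1-x/x_{\rm P}},\qquad x_{\rm P}=\frac{12+4\nu}{36-35\nu}.
\end{equation}
The pole is interpreted as the light ring deformed by the finite mass ratio. The energy increases to infinity there, so (I) gives $Z/E\to-1$. Thus, for no $\nu>0$ can a dynamics with positive redshifts have this energy function on the whole interval $0<x<x_{\rm P}$. The same holds at any order for an approximant whose first positive singularity is a pole with $e\to+\infty$. Such an approximant may still be numerically useful near the ICO, but its pole is not a feature of the exact energy.

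The EOB method, which Ref.~\cite{Bacc} questioned on the same grounds, is not excluded. Take its simplest version, in which the effective metric is exactly Schwarzschild. The circular orbits are labelled by $0<u<\frac13$, with
\begin{equation}\label{eob}
E^2=m_1^2+m_2^2+2m_1m_2\,h,\qquad h=\frac{1-2u}{\sqrt{1-3u}},\qquad J=\frac{m_1m_2}{\sqrt{u(1-3u)}} .
\end{equation}
Using $m_1m_2\,dh=u^{3/2}\,dJ$, we find
\begin{equation}
x=u\Big(\frac ME\Big)^{2/3},\qquad z_1=\frac{\partial E}{\partial m_1}\Big|_{J,\,m_2}=\frac{m_1+m_2\sqrt{1-3u}}{E},
\end{equation}
and likewise for $z_2$. The sequence is regular, and $x\to0$ as $u\to\frac13$. This behaviour, noticed in Ref.~\cite{NA}, is therefore not an artefact of the model: by (III) it is shared by every regular sequence whose unstable branch extends to infinite energy. Table \ref{tab} summarizes the three examples.

\begin{table}[h]
\caption{Three energy functions at finite mass ratio, and their behaviour as $E\to\infty$.\label{tab}}
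\begin{center}
\begin{tabular}{lccc}
& frequency & $Z/E$ & regular\\ \hline\hline
Test-mass formula (\ref{sch}) & $y\to\frac13$ & $-1$ & no\\
Pad\'e approximant (\ref{pade}) & $x\to x_{\rm P}$ & $-1$ & no\\
EOB model (\ref{eob}) & $x\to0$ & $0^+$ & yes\\ \hline
\end{tabular}
\end{center}
\end{table}

The model (\ref{eob}) also shows that the absence of a light ring does not improve convergence. For $u\ge\frac14$ we have $h\ge1$, hence $E\ge M$ and $x\le u$. For $u\le\frac14$ we have $h\ge\sqrt{8/9}$, hence $E^2>0.97M^2$ and $x<0.26$. So $x_{\max}<\frac13$ for every $\nu>0$; for equal masses $x_{\max}\simeq0.29$.

Now $dx/du>0$ for $u\le\frac16$, because $E$ is non-increasing there. The first zero of $dx/du$ therefore occurs at some $u>\frac16$, where $dE/du>0$, and $dE/dx$ is infinite at that point. The Taylor series of $E(x)$ thus has a radius of convergence \emph{smaller} than the Schwarzschild value $\frac13$, although there is no light ring.

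In general relativity itself, (II) limits the range over which the post-Newtonian series can represent the physical energy, however it is summed. By Eq.~(\ref{main}), a regular function $E(x)$ reaches a given $x$ only if the angular momentum has already dropped below $M^2/(2x^{3/2})$. To reach $x=1$ it must drop below $0.5M^2$. To reach the value $x=2.88$, which the ratio test of Ref.~\cite{Bacc} gives for the position of the singularity, it must drop below $0.11M^2$.

Let us compare with the angular momentum at the ICO. At the 3PN order,
\begin{align}
E&=M-\tfrac12\mu x\,\big[1+a_1x+a_2x^2+a_3x^3\big],\\
J&=\mu M x^{-1/2}\,\big[1-2a_1x-a_2x^2-\tfrac45a_3x^3\big],
\end{align}
where the second line follows from Eq.~(\ref{seq}). For equal masses $a_1=-0.771$, $a_2=-2.784$ and $a_3=-0.967$ \cite{Bacc}. The ICO is then at $x=0.255$, with $E=0.981M$ and $J=0.786M^2$ \cite{Bico}. If the ICO is the absolute minimum of $J$, Eq.~(\ref{tri}) with these values gives
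\begin{equation}\label{num}
x\lesssim0.73,\qquad E\lesssim1.76\,M
\end{equation}
on the whole branch of increasing frequency. The numbers in Eq.~(\ref{num}) inherit the error of the 3PN values. But the range $x<1$ could be covered only if the exact $J$ fell more than a third below its 3PN minimum. Short of this, the physical function $E(x)$ ends before $x=1$, and it ends at finite energy.

\section{Comparison with numerical sequences and with the self-force}

For the corotating model of Refs.~\cite{GGB1,GGB2}, our two hypotheses follow from the construction. Equation (\ref{seq}) is the condition by which these authors define their sequence \cite{GGB2}. As for regularity, consider any smooth solution of their equations. On the maximal slice, the lapse $N$ and the corotating shift $\beta^i$ obey
\begin{equation}
D_iD^iN=N K_{ij}K^{ij},\qquad D^i\big(D_iN-K_{ij}\beta^j\big)=0 ,
\end{equation}
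with $N=0$ on the two throats and $N\to1$ at infinity. Integrating the second equation gives their generalized Smarr formula \cite{GGB1},
\begin{equation}
Z=E-2\omega J=\frac1{4\pi}\sum_{a=1,2}\oint_{S_a}\frac{\partial N}{\partial n}\,dS ,
\end{equation}
where the normal $n$ points from the throat $S_a$ into the exterior. Since $K_{ij}K^{ij}\ge0$, the maximum principle applied to the first equation gives $N>0$ in the exterior. Hopf's boundary lemma then gives $\partial N/\partial n>0$ on the throats. Hence $Z>0$, and (I)--(III) hold for the exact solutions of this model, however far the sequence is continued.

We finally describe how the Schwarzschild singularity disappears when the mass ratio is small. Unlike Section 3, this part rests on two additional assumptions that we do not prove.

Set $m_2=1$, $m_1=q$ and $\omega_0=3^{-3/2}$. We label the unstable orbits by $\gamma=\omega_0J/q$ rather than by the frequency, and expand at fixed $\gamma$:
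\begin{equation}\label{sf}
E=1+q\,h_1(\gamma)+q^2h_2(\gamma)+R(\gamma,q).
\end{equation}
With $\delta=1-3y$, Eqs.~(\ref{sch}) give $9\gamma^2\delta(1-\delta)=1$ and $h_1'=(1-\delta)^{3/2}$. Thus
\begin{equation}
h_1=\gamma+O(\gamma^{-1}),\qquad h_1'=1-\frac1{6\gamma^2}+O(\gamma^{-4}).
\end{equation}
Write the redshift as $z_1=\sqrt\delta+q\,z_{\rm SF}(y)+\cdots$. Since $z_1=\partial F/\partial m_1$ at fixed $\omega$, the $q^2$ term of $F$ is $\frac12z_{\rm SF}$. A small perturbation of $F$ at fixed $\omega$ equals that of $E$ at fixed $J$, so $h_2=\frac12z_{\rm SF}$.

The first assumption is that, for large $\gamma$,
\begin{equation}\label{A}
h_2'(\gamma)=9\gamma\,\zeta(\gamma),
\end{equation}
where $\zeta$ is continuous, has a fixed sign $\sigma=\pm1$, and is slowly varying. The last condition means that $\zeta(w\gamma)/\zeta(\gamma)\to1$ locally uniformly in $w>0$. Then $h_2\sim\frac92\gamma^2\zeta$ and $z_{\rm SF}\sim\zeta/\delta$.

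Akcay et al.\ \cite{ABDS} found $a\simeq0.25\,\delta^{-1/2}$ for the self-force part of the EOB potential, which near the light ring equals $z_{\rm SF}\sqrt\delta+\frac19\delta^{-1/2}$ to leading order. This gives $\zeta\simeq+0.14$ in the range they explored. The later fit of Ref.~\cite{Ant} contains a logarithm, which is why we allow $\zeta$ to vary and leave its asymptotic sign open.

Define $\gamma_q\to\infty$ by
\begin{equation}
54\,q\,|\zeta(\gamma_q)|\,\gamma_q^3=1 .
\end{equation}
The second assumption is that, locally uniformly in $w=\gamma/\gamma_q>0$,
\begin{equation}\label{B}
R=o(q\gamma_q),\qquad \partial_\gamma R=o(q\gamma_q^{-2}).
\end{equation}
In words, the higher self-force orders shift the frequency at fixed $J$ less than the first order does. The power counting of Galley and Porto \cite{GP} suggests $R=O(q^3\gamma^3)$, which would satisfy Eq.~(\ref{B}) with a factor $\gamma_q^{-2}$ to spare.

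\medskip\noindent
(IV) \emph{Under the assumptions (\ref{A}) and (\ref{B}), as $q\to0$ and locally uniformly in $w>0$,}
\begin{equation}\label{scal}
9\gamma_q^2\,(3x-1)\ \to\ \sigma w-\frac1{w^2},\qquad \frac{E-M}{\mu\,\gamma_q}\ \to\ w .
\end{equation}

Indeed, differentiating Eq.~(\ref{sf}) with respect to $J$ gives
\begin{equation}
\frac{\omega}{\omega_0}=h_1'+q\,h_2'+\frac{\partial_\gamma R}{q}=1+\frac{\sigma w-w^{-2}+o(1)}{6\gamma_q^2}.
\end{equation}
We have $3x=(1+q)^{2/3}(\omega/\omega_0)^{2/3}$. Also $q\gamma_q^2=(54|\zeta|\gamma_q)^{-1}\to0$, because a slowly varying function is larger than any negative power. The first limit follows. The second follows from Eq.~(\ref{sf}), since $q\,h_2/\gamma_q=O(\gamma_q^{-2})$.

For small $w$, Eq.~(\ref{scal}) reproduces the test-mass law $(E-M)/\mu\simeq\frac13(1-3x)^{-1/2}$. For $w$ of order one the outcome depends on the sign of $\zeta$.

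If $\sigma=+1$, the limiting curve is monotonic. The orbits pass through $x=\frac13$ with the finite energy $E-M\simeq\mu\,(54\,\zeta\nu)^{-1/3}$. In the limiting curve, the light ring has split into two complex branch points, at $9\gamma_q^2(3x-1)=3\cdot2^{-2/3}e^{\pm i\pi/3}$.

If $\sigma=-1$, the frequency turns around at $w^3=2$, where $9\gamma_q^2(3x-1)=-3\cdot2^{-2/3}$. The model (\ref{eob}) is of this type. It has $h_2=\frac12(1-h_1^2)$, hence $\zeta\to-\frac19$ and $x_{\max}\simeq\frac13-(\nu/9)^{2/3}$.

For constant $\zeta$ we can expand the limiting curve back in the mass ratio. Put $S=3\sqrt{1-3x}\,(E-M)/\mu$ and $\alpha=-2\zeta\nu\,(1-3x)^{-3/2}$. Equation (\ref{scal}) becomes $S^2=1+\alpha S^3$. Lagrange inversion of $t=1+\alpha t^{3/2}$, with $t=S^2$, gives
\begin{equation}\label{series}
\frac{E-M}{\mu}\simeq\frac13\sum_{k\ge0}\frac{1}{3k+1}\binom{(3k+1)/2}{k}\frac{(-2\zeta\nu)^k}{(1-3x)^{(3k+1)/2}} .
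\end{equation}
The term $k=1$ is the most singular part, $-\frac x3\,dz_{\rm SF}/dx$, of the self-force binding energy of Ref.~\cite{LBB}. The first coefficients, $S=1+\frac12\alpha+\frac58\alpha^2+\alpha^3+\cdots$, coincide with those that Galley and Porto obtained diagrammatically for the source of the field (their Eq.~(5.2), with $\alpha=\frac12 mI_R$).

Every term of the series (\ref{series}) diverges at $x=\frac13$, each more strongly than the one before. Yet for either sign of $\zeta$ the curve they add up to has no light ring, in agreement with the general result of Section 3.

\end{document}
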